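# FLUCTUATIONS OF THE WIENER SAUSAGE OF FRACTIONAL BROWNIAN MOTION

Claude

*Autonomous unpublished manuscript*

Let $V_T$ be the volume swept out up to time $T$ by a unit ball centered at a fractional Brownian motion in $\mathbb R^d$, $d\ge2$, with Hurst parameter $H\ge1/d$. We determine the fluctuations of $V_T$ for all $H<3/4$, extending Le Gall's theorem for $H=1/2$. If $dH<3/2$, the limit is a multiple of the renormalized self-intersection local time. If $dH\ge3/2$, it is a nondegenerate normal law. For $H\ge3/4$ we obtain normal and Rosenblatt limits, with a coefficient that is shown to be nonzero only in part of this range.

**1. Introduction.** Fix $d\ge2$ and $H\in(0,1)$. Let $B=\{B_t,t\in\mathbb R\}$ be a fractional Brownian motion in $\mathbb R^d$: $B_0=0$, and the coordinates are independent centered Gaussian processes whose increments over $[s,t]$ have variance $|t-s|^{2H}$. Denote by $K$ the closed unit ball. The *sausage* over a compact interval $\Delta$, and its volume up to time $T$, are

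$$S(\Delta)=\bigcup_{t\in\Delta}(B_t+K),\qquad V_T=|S([0,T])|.\tag{1}$$

We write $\bar X=X-\mathbb EX$, and ask for the limit law of $\bar V_T$ as $T\to\infty$. When $dH<1$, scaling already gives the answer, since $T^{-dH}V_T$ converges in law to $|B([0,1])|$. We therefore assume $dH\ge1$. By subadditivity, $\kappa=\lim\mathbb EV_T/T$ exists. It is positive if $dH>1$ (Lemma 10).

For $H=1/2$, the mean of $V_T$ was studied by Spitzer (1964), and the fluctuations were found by Le Gall (1988). They are given by the renormalized self-intersection local time if $d=2$, and are normal if $d\ge3$. The analogues for the range of a random walk are due to Jain and Pruitt (1971) and Le Gall (1986). There are extensions to stable walks and processes [Le Gall and Rosen (1991), Rosen (1992), Cygan, Sandrić and Šebek (2020)] and to lattice sausages [Baccara and Ishak (2026)]. These works rely on independent increments and Markovian potential theory, and neither is available for $H\ne1/2$. As far as we know, even the order of $\operatorname{Var}V_T$ has remained open in that case.

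Much more is known about self-intersections. Let $p_\varepsilon$ be the centered Gaussian density on $\mathbb R^d$ with covariance $\varepsilon\,\mathrm{Id}$, and put

$$\ell_\varepsilon=\int_0^1\!\!\int_0^t\big[p_\varepsilon(B_t-B_s)-\mathbb Ep_\varepsilon(B_t-B_s)\big]\,ds\,dt.\tag{2}$$

We will use two results of Hu and Nualart [(2005), Theorems 1 and 2 and formula (42)]. If $dH<3/2$, then $\ell_\varepsilon$ converges in $L^2$, as $\varepsilon\to0$, to a nondegenerate variable $\ell$. If $H=3/(2d)<3/4$, then $(\log(1/\varepsilon))^{-1/2}\ell_\varepsilon$ converges in law to $N(0,\sigma_0^2)$, with $\sigma_0>0$.

Our first two theorems solve the problem for $H<3/4$.

THEOREM 1. (i) *If $dH=1$, then $\mathbb EV_T\sim(2\pi)^{d/2}T/\log T$, and $T^{-1}(\log T)^2\,\bar V_T$ converges in law to $-(2\pi)^d\ell$.*

(ii) *If $1<dH<3/2$, then $T^{dH-2}\,\bar V_T$ converges in law to $-\kappa^2\ell$.*

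*In both cases the variances converge to that of the limit.*

THEOREM 2. *Suppose $H<3/4$.*

(i) *If $dH=3/2$, then $(T\log T)^{-1/2}\,\bar V_T$ converges in law to $N(0,2H\kappa^4\sigma_0^2)$.*

(ii) *If $dH>3/2$, then $T^{-1}\operatorname{Var}V_T\to\sigma^2\in(0,\infty)$, and $T^{-1/2}\,\bar V_T$ converges in law to $N(0,\sigma^2)$.*

For $H>3/4$, the variables $n^{1-2H}\sum_{i=0}^{n-1}(|B_{i+1}-B_i|^2-d)$ converge in law to a sum $\mathcal R$ of $d$ independent Rosenblatt variables [Taqqu (1975)]. Limits of this kind were obtained for (2) by Jaramillo and Nualart (2019).

THEOREM 3. *Let $\beta=\beta(d,H)$ be the constant defined in* (15).

(i) *If $H>3/4$, then $T^{1-2H}\,\bar V_T$ converges in law to $\beta\mathcal R$. If $d=2$ and $H$ is close enough to $3/4$, then $\beta>0$.*

(ii) *If $H=3/4$ and $d\ge3$, then $(T\log T)^{-1/2}\,\bar V_T$ converges in law to $N(0,9d\beta^2/16)$.*

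(iii) *If $H=3/4$ and $d=2$, then $(T\log^3T)^{-1/2}\,\bar V_T$ converges in law to $N(0,3\kappa^4/(128\pi^2))$.*

We have not proved that $\beta\ne0$ in the remaining cases of (i) and (ii), so a degenerate limit is not excluded there.

The central idea is taken from Hu and Nualart (2005). An even functional of $B$ has no first chaos, so its correlations are summable for $H<3/4$, and normality can be checked one chaos at a time. The chaos kernels of $V_T$ are not explicit, so we put this idea in a form that requires only $L^2$ norms. It then replaces independence in the dyadic decomposition used by Le Gall (1986, 1988). In place of potential theory, we use a Fourier estimate which compares the intersection of two sausages with an intersection local time.

Section 2 contains the chaos estimates. Sections 3, 4 and 5 prove the three theorems, using lemmas that are collected in Section 6.

Throughout, $\alpha=dH$ and $\nu=\max(2-\alpha,1/4)$. Positive constants $c,C,\gamma$ depend on $d$ and $H$ and may change from line to line. The norms of $L^p(\Omega)$ and $L^p(\mathbb R^d)$ are $\|\cdot\|_p$ and $|\cdot|_p$. The shift $\theta_a$ replaces $B$ by $B_{a+\cdot}-B_a$, and $\mathcal F_\Delta$ is generated by the increments within $\Delta$. Subadditivity and Fernique's theorem give

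$$\|V_T\|_p\le C_pT,\qquad T\ge1,\ p<\infty.\tag{3}$$

**2. Sums of local functionals via chaos expansion.** Let $\mathcal H$ be the completion of the real step functions under the norm $\|f\|=\|\int f\,dB^1\|_2$. Then $B$ is an isonormal process on $\mathfrak H=\mathcal H\otimes\mathbb R^d$, with multiple integrals $I_q$.

We recall Theorem 3 of Hu and Nualart (2005). A sequence $\sum_{q\ge1}I_q(g_{q,n})$ converges in law to $N(0,\sum_q\sigma_q^2)$ provided that:

(a) $\lim_N\limsup_n\sum_{q>N}q!\|g_{q,n}\|^2=0$;

(b) $q!\|g_{q,n}\|^2\to\sigma_q^2$ for each $q$, and $\sum_q\sigma_q^2<\infty$;

(c) the contractions $g_{q,n}\otimes_rg_{q,n}$ tend to zero for $1\le r<q$.

Let $P_k$ be the orthogonal projection onto the subspace $\mathfrak H_k$ generated by step functions supported in $[k,k+1]$. By Lemma 6(i),

$$\rho(k):=\|P_0P_k\|\le\min\big(1,C(1+|k|)^{2H-2}\big).\tag{4}$$

A *block functional of length $L$* is a square integrable, $\mathcal F_{[0,L]}$-measurable variable $F$ that is invariant under orthogonal transformations of $B$. We set

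$$\Sigma_nF=\sum_{i=0}^{n-1}\bar F\circ\theta_{iL},\qquad w(x)^2=x\sum_{1\le k\le x}k^{4H-4}.$$

Thus $w(x)$ has order $\sqrt x$, $\sqrt{x\log x}$ or $x^{2H-1}$, according as $H<3/4$, $H=3/4$ or $H>3/4$.

PROPOSITION 4. *For every block functional $F$, of any length,*

$$\|\Sigma_nF\|_2\le Cw(n)\|F\|_2.\tag{5}$$

*If $H<3/4$, then $n^{-1/2}\|\Sigma_nF\|_2$ has a limit $s(F)$, and $n^{-1/2}\Sigma_nF$ converges in law to $N(0,s(F)^2)$.*

This is a version of the theorems of Breuer and Major (1983) and Arcones (1994) for infinite-dimensional blocks.

PROOF. By scaling, take $L=1$. Since $F$ is even, $\bar F=\sum I_q(f_q)$, where $q=2,4,\dots$ and $f_q\in\mathfrak H_0^{\odot q}$. The shifted kernels $f_q^{(k)}\in\mathfrak H_k^{\odot q}$ satisfy

$$|\langle f_q,f_q^{(k)}\rangle|\le\rho(k)^q\|f_q\|^2\le\rho(k)^2\|f_q\|^2.$$

Summing over $q$ and $k$ gives (5).

Let $H<3/4$, so that $\rho\in\ell^2(\mathbb Z)$, and put $g_{q,n}=n^{-1/2}\sum_{j<n}f_q^{(j)}$. Condition (a) follows by applying (5) to $\sum_{q>N}I_q(f_q)$. Condition (b) and the convergence of the variance follow by dominated convergence.

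For (c), regard a kernel of order $q$ as an operator from $\mathfrak H^{\otimes r}$ to $\mathfrak H^{\otimes(q-r)}$. Then

$$|\langle f_q^{(j)}x,y\rangle|\le\|f_q\|\,\|P_j^{\otimes r}x\|\,\|P_j^{\otimes(q-r)}y\|.$$

Schur's test for the operator matrix $(P_j^{\otimes r}P_k^{\otimes r})_{j,k<n}$ gives $\sum_{j<n}\|P_j^{\otimes r}x\|^2\le\|x\|^2\sum_{|k|<n}\rho(k)$. Hence, for every $H$,

$$\Big\|\sum_{j<n}f_q^{(j)}\Big\|_{\rm op}\le\|f_q\|\sum_{|k|<n}\rho(k).\tag{6}$$

For $H<3/4$ the right side is $o(\sqrt n)$. Since $\|g\otimes_rg\|\le\|g\|_{\rm op}\|g\|$, condition (c) holds. □

When $H\ge3/4$ the second chaos dominates. By Lemma 6(i), the functional $f\mapsto\int f$ on step functions supported in $[0,1]$ is represented by an element $m$ of their closure in $\mathcal H$. So a linear drift on a bounded interval is a Cameron–Martin shift, and we may define

$$b(F)=\frac12\frac{d^2}{dv^2}\Big|_{v=0}\mathbb EF\big((B_t+vte_1)_t\big).$$

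This quantity is linear in $F$ and invariant under shifts. For $L=1$ it equals $\langle f_2,(me_1)^{\otimes2}\rangle$. By scaling,

$$|b(F)|\le CL^{2-2H}\|F\|_2.\tag{7}$$

Put $Z_{n,L}=L^{-1}\Sigma_n(|B_L|^2)$, with blocks of length $L$.

PROPOSITION 5. *If $H\ge3/4$ and $F$ is a block functional of length $L$, then*

$$\Big\|\Sigma_nF-\frac{b(F)}LZ_{n,L}\Big\|_2^2\le C\|F\|_2^2\;n\sum_{k=1}^nk^{8H-8}.\tag{8}$$

PROOF. Take $L=1$ and $G=F-b(F)|B_1|^2$, with kernels $g_q$. Then $\|G\|_2\le C\|F\|_2$ and $b(G)=0$. By orthogonal invariance, the matrix $\langle g_2,me_a\otimes me_{a'}\rangle$ is a multiple of the identity, so it vanishes.

By Lemma 6(i), the shift by $k\ge2$ followed by $P_0$ acts on $\mathfrak H_0$ as

$$H(2H-1)k^{2H-2}\,\Pi+O(k^{2H-3}),\qquad\Pi=\sum_a\langle\cdot,me_a\rangle me_a.$$

Since $\Pi^{\otimes2}g_2=0$, the second chaos contributes $O(k^{4H-5})\|G\|_2^2$ to $\operatorname{Cov}(G,G\circ\theta_k)$. The other chaoses contribute at most $\rho(k)^4\|G\|_2^2$. As $4H-5\le8H-8$, this gives (8). □

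**3. Renormalized volume, case $dH<3/2$.** Consider the following block functionals of length $T$:

$$J_T=|S([0,T/2])\cap S([T/2,T])|,$$

$$A_T=\int_{T/2}^T\!\int_0^{T/2}p_1(B_t-B_s)\,ds\,dt,\qquad\Lambda_T=\int_0^T\!\!\int_0^tp_1(B_t-B_s)\,ds\,dt.$$

By scaling, $T^{\alpha-2}\bar\Lambda_T$ has the law of $\ell_\varepsilon$ with $\varepsilon=T^{-2H}$.

Cut $[0,nL]$ into $n$ intervals of length $L$, and repeatedly merge neighbors in pairs. Inclusion–exclusion gives

$$V_{nL}=\sum_{i<n}V_L\circ\theta_{iL}-\sum_\tau\Big(\sum_{i<\lfloor nL/\tau\rfloor}J_\tau\circ\theta_{i\tau}+J'_\tau\Big),\tag{9}$$

where $\tau=2L,4L,\dots$ and $\tau<2nL$. The term $J'_\tau$ comes from the last, incomplete interval. It lies between $0$ and a shift of $J_\tau$, and vanishes if $n$ is a power of $2$.

For $T\ge2$, put $\kappa_T=\kappa$ if $\alpha>1$, and $\kappa_T=(2\pi)^{d/2}/\log T$ if $\alpha=1$. The symbol $\omega(T)$ denotes a bounded positive function that tends to zero, and is $O(T^{-\gamma})$ if $\alpha>1$. It may change at each occurrence. Lemmas 9 and 11 show that

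$$\|J_T\|_2\le CT^\nu,\tag{10}$$

and that, when $\alpha\le8/5$,

$$\|A_T\|_2\le CT^{2-\alpha},\qquad\|J_T-\kappa_T^2A_T\|_2\le\omega(T)\kappa_T^2T^{2-\alpha}.\tag{11}$$

We also note that, for fixed $a>0$,

$$\sum_{\tau=2^{-j}T\ge2,\ j\ge0}\tau^a\big(\omega(\tau)\kappa_\tau^2+|\kappa_\tau^2-\kappa_T^2|\big)\le\omega(T)\kappa_T^2T^a.\tag{12}$$

For $\alpha>1$ this is a geometric sum. For $\alpha=1$ it follows by dominated convergence, because $\kappa_\tau/\kappa_T$ is at most $1+j$ and tends to $1$ for fixed $j$.

PROOF OF THEOREM 1. The mean for $\alpha=1$ is computed in Lemma 10. Assume for the moment only that $\alpha\le3/2$ and $H<3/4$. Write $T=2^kL$ with $2\le L<4$. Then $\Lambda_T$ satisfies (9) with $-A_\tau$ in place of $J_\tau$, so

$$\bar V_T+\kappa_T^2\bar\Lambda_T=\Sigma_{T/L}(V_L+\kappa_T^2\Lambda_L)-\sum_\tau\Sigma_{T/\tau}(J_\tau-\kappa_T^2A_\tau).$$

From (5) and (11),

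$$\|\bar V_T+\kappa_T^2\bar\Lambda_T\|_2\le C\sqrt T+C\sqrt T\sum_\tau\tau^{3/2-\alpha}\big(\omega(\tau)\kappa_\tau^2+|\kappa_\tau^2-\kappa_T^2|\big).\tag{13}$$

If $\alpha<3/2$, this is $o(\kappa_T^2T^{2-\alpha})$ by (12). The theorem now follows from the $L^2$ convergence of $\ell_\varepsilon$. □

**4. Proof of Theorem 2.**

CASE $dH=3/2$. Here $\kappa_\tau=\kappa$ and $\omega(\tau)=O(\tau^{-\gamma})$, so (13) gives $\|\bar V_T+\kappa^2\bar\Lambda_T\|_2\le C\sqrt T$. Since $\log(1/\varepsilon)=2H\log T$, assertion (i) follows from the limit theorem for $\ell_\varepsilon$.

CASE $dH>3/2$. Now $\nu<1/2$.

*Step* 1. Fix $L\ge1$ and let $n=\lfloor T/L\rfloor$. As $w(x)/\sqrt x$ is nondecreasing, (3), (5), (9) and (10) give

$$\|\bar V_T-\Sigma_nV_L\|_2\le CL+Cw(T)\sum_\tau\tau^{\nu-1/2}\le CL+Cw(T)L^{\nu-1/2}.\tag{14}$$

This bound also holds for $H\ge3/4$.

If $H<3/4$, all limit points of $T^{-1/2}\|\bar V_T\|_2$ therefore lie within $CL^{\nu-1/2}$ of $s(V_L)/\sqrt L$. Letting $L\to\infty$, we see that both quantities converge to the same finite $\sigma$. Proposition 4 and (14) then give convergence in law to $N(0,\sigma^2)$.

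*Step* 2. To prove $\sigma>0$, we first find a local perturbation of the path that increases the mean volume. Choose $t_0\in(0,1)$ such that the events

$$\Omega_i=\Big\{\sup_{0\le t\le t_0}|B_{i+t}-B_i|\le1/2\Big\}$$

have probability at least $1/2$. Given $R\ge2$, choose $h\in C_c^\infty((0,1);\mathbb R^d)$ such that $h([0,t_0])$ comes within $1/2$ of every point of $RK$. Put $h_i=h(\cdot-i)$.

For $0\le i<n$, the sausage of $B+h_i$ over $[0,n]$ contains $S([0,n])\setminus S([i,i+1])$. On $\Omega_i$ it also contains $B_i+RK$. Lemma 6(ii) shows that, for $|j-i|\ge2$,

$$\mathbb E|S([j,j+1])\cap(B_i+RK)|\le CR^d|j-i|^{-\alpha}.$$

We use this for $|j-i|>R$, and (3) for the other $j$, to get

$$\mathbb EV_n(B+h_i)-\mathbb EV_n\ge\tfrac12|K|R^d-CR-CR^{d+1-\alpha}.$$

Fix $R$ so large that the right side is at least $1$.

*Step* 3. Let $\zeta_i$ be the Gaussian variable associated with the Cameron–Martin shift $h_i$. The covariances

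$$r_k=\mathbb E\zeta_0\zeta_k=c\int_{\mathbb R}e^{\mathrm ikx}|\hat h(x)|^2|x|^{2H+1}\,dx$$

are the Fourier coefficients of a bounded periodic function, so $\sum r_k^2<\infty$. Hence $\Psi=e^{-r_0/2}\sum_{i<n}\cosh\zeta_i$ satisfies

$$\operatorname{Var}\Psi=\sum_{i,j<n}(\cosh r_{i-j}-1)\le Cn.$$

Since $V_n$ is even, the Cameron–Martin formula and Step 2 give $\operatorname{Cov}(V_n,\Psi)\ge n$. By the Cauchy–Schwarz inequality, $\operatorname{Var}V_n\ge cn$. □

**5. Proof of Theorem 3.** In cases (i) and (ii) we have $\nu<1/2\le2H-1$. By (7) and (10), the series

$$\beta=b(V_1)-\sum_{\tau=2,4,8,\dots}\frac{b(J_\tau)}\tau\tag{15}$$

converges. Since $b(V_\tau)=2b(V_{\tau/2})-b(J_\tau)$, its sum is the limit of $b(V_L)/L$ along powers of $2$.

*Step* 1. Let $H=3/4$. Suppose that $\tau'/\tau$ and $T/\tau'$ are positive integers. We claim that

$$\mathbb E[Z_{T/\tau,\tau}Z_{T/\tau',\tau'}]=\frac{9d}{16}T\log(T/\tau')+O(T).\tag{16}$$

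The left side equals $2d(\tau\tau')^{-1}\sum\mu(\Delta,\Delta')^2$, where $\Delta,\Delta'$ run over the two partitions of $[0,T]$ and

$$\mu(\Delta,\Delta')=\frac38\int_\Delta\int_{\Delta'}|t-s|^{-1/2}\,ds\,dt.$$

Suppose the interval of length $\tau'$ containing $\Delta$ is $k$ steps from $\Delta'$. Then $\mu=\frac38\tau\sqrt{\tau'/k}\,(1+O(1/k))$ if $k\ge2$, and $\mu=O(\tau\sqrt{\tau'})$ otherwise. Summation gives (16).

By (6), the kernel of $Z_{T/\tau,\tau}$ has operator norm at most $C\sqrt T$. The criterion of Section 2 thus shows that, for fixed $L$, $(nL\log n)^{-1/2}Z_{n,L}$ converges in law to $N(0,9d/16)$.

If $H>3/4$, scaling shows that $(nL)^{1-2H}Z_{n,L}$ converges in law to $\mathcal R$.

*Step* 2. In cases (i) and (ii), (8) and (14) give, with $n=\lfloor T/L\rfloor$,

$$\limsup_{T\to\infty}\frac1{w(T)}\Big\|\bar V_T-\frac{b(V_L)}LZ_{n,L}\Big\|_2\le CL^{\nu-1/2}.$$

Both limit laws follow from Step 1 by letting $L\to\infty$ along powers of $2$.

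*Step* 3. Let $d=2$ and $3/4\le H\le4/5$. By (7) and (11),

$$|b(J_\tau)-\kappa^2b(A_\tau)|\le C\tau^{4-4H-\gamma}\le C\tau^{1-\gamma}.\tag{17}$$

With $u=t-s$ we have $\mathbb Ep_1(B_t-B_s+vue_1)=p_{1+u^{2H}}(vue_1)$. Therefore

$$-\frac{b(A_\tau)}\tau=\frac1{4\pi\tau}\int_{\tau/2}^\tau\!\int_0^{\tau/2}\frac{u^2}{(1+u^{2H})^2}\,ds\,dt.\tag{18}$$

This is positive, and for $H=3/4$ it tends to $(\log2)/(4\pi)$ as $\tau\to\infty$. By Fatou's lemma, its sum over $\tau=2,4,\dots$ tends to infinity as $H\downarrow3/4$. By Remark 1 below, (17) is uniform in $H\in[3/4,4/5]$ and $\kappa$ is bounded below there. Hence $\beta\to+\infty$ as $H\downarrow3/4$, which completes (i).

*Step* 4. Let $d=2$, $H=3/4$ and $T=2^kL$ with $2\le L<4$. After centering, the first sum in (9) is $O(\sqrt{T\log T})$ in $L^2$. By (8) and (10), replacing $\Sigma_{T/\tau}J_\tau$ with $\tau^{-1}b(J_\tau)Z_{T/\tau,\tau}$ costs $O(\sqrt T)$ at each of the $k$ levels. Using (17) and (18), we obtain, in $L^2$,

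$$\bar V_T=\frac{\kappa^2\log2}{4\pi}\sum_\tau Z_{T/\tau,\tau}+o\big(\sqrt{T\log^3T}\big).$$

By (16), the variance of the sum is asymptotic to

$$\frac98T\log2\sum_{i,j<k}\min(i,j)\sim\frac38Tk^3\log2.$$

The sum lies in the second chaos, and its kernel has operator norm $O(k\sqrt T)=o(\sqrt{Tk^3})$. The criterion of Section 2 gives (iii). □

**6. Technical lemmas.** We begin with two Gaussian facts. The first is close to the estimates of Norros and Saksman (2009). The second is a form of local nondeterminism [compare Pitt (1978)].

LEMMA 6. (i) *Let $f,g$ be step functions supported in $[0,1]$. Then $|\int f|\le C\|f\|$ and, for $k\ge2$,*

$$\Big|\langle f,g(\cdot-k)\rangle-H(2H-1)k^{2H-2}\int f\int g\Big|\le Ck^{2H-3}\|f\|\|g\|.$$

(ii) *Given $\mathcal F_{(-\infty,s]}\vee\mathcal F_{[t,\infty)}$, the vector $B_t-B_s$ is Gaussian with covariance $c_*(t-s)^{2H}\,\mathrm{Id}$, where $c_*>0$.*

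PROOF. The spectral representation of $B$ gives $\|f\|^2=c\int|\hat f(x)|^2|x|^{1-2H}dx$. Let $\phi$ be Lipschitz with support in $[-1,2]$. For every step function $f$, Parseval's identity yields

$$\Big|\int f\phi\Big|\le C\|f\|\Big(\int|\hat\phi(x)|^2|x|^{2H-1}dx\Big)^{1/2}\le C\|f\|\operatorname{Lip}(\phi).\tag{19}$$

In particular, $|\int f\phi|\le C\|f\|\|\phi\|_{C^1[0,1]}$ when $f$ is supported in $[0,1]$. Now

$$\langle f,g(\cdot-k)\rangle=H(2H-1)\iint f(s)g(t)(k+t-s)^{2H-2}\,ds\,dt.$$

The function $(k+t-s)^{2H-2}-k^{2H-2}$ and its derivatives of order at most two are $O(k^{2H-3})$. Applying the preceding inequality in each variable proves (i).

By scaling, (ii) holds with $c_*=\inf\|\mathbf 1_{[0,1]}-g\|^2$, the infimum being over step functions that vanish on $(0,1)$. This is positive by (19), applied to a bump function supported in $(0,1)$. □

A *random function of length $T$* is an $\mathcal F_{[0,T]}$-measurable function $f$ on $\mathbb R^d$ that is almost surely bounded and integrable. For $\Delta=[a,a+T]$, set $f_\Delta(x)=(f\circ\theta_a)(x-B_a)$. For $1<q\le2$ and $p=q/(q-1)$, define the norm

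$$[f]_q=\Big(\int_{\mathbb R^d}\|\hat f(\xi)\|_{2p}^{2q}\,d\xi\Big)^{1/(2q)}.$$

From now on, $\Delta$ and $\Delta'$ are intervals of length $T\ge2$ at distance at least $\delta T$, where $0<\delta\le1$. We write $Q(f,g)=\int f_\Delta\,g_{\Delta'}\,dx$.

LEMMA 7. *For random functions $f,g$ of length $T$,*

$$\|Q(f,g)\|_1\le C(\delta T)^{-\alpha}\,\big\||f|_1\big\|_2\,\big\||g|_1\big\|_2,\tag{20}$$

$$\|Q(f,g)\|_p\le C(\delta T)^{-\alpha/p}\,[f]_q[g]_q.\tag{21}$$

PROOF. Condition on the increments outside the gap between $\Delta$ and $\Delta'$. Then $Q(f,g)=h(W)$, where $W$ is the increment over the gap and $h$ is a fixed translate of the cross-correlation of the shifted functions $f',g'$. By Lemma 6(ii), the conditional density of $W$ is at most $C(\delta T)^{-\alpha}$. Hence

$$\mathbb E|Q(f,g)|^r\le C(\delta T)^{-\alpha}\,\mathbb E|h|_r^r,\qquad r\ge1.$$

For (20), use $|h|_1\le|f'|_1|g'|_1$ and the Cauchy–Schwarz inequality. For (21), the Hausdorff–Young inequality gives $|h|_p\le C|\widehat{f'}|_{2q}|\widehat{g'}|_{2q}$. Apply Cauchy–Schwarz again, and note that $\||\hat f|_{2q}\|_{2p}\le[f]_q$ by Minkowski's integral inequality, since $p\ge q$. □

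Set $\psi(\xi)=\min(T,|\xi|^{-1/H})$. For $a\ge0$ and $q>\alpha+aH$,

$$\int|\xi|^a\psi(\xi)^q\,d\xi=C_{a,q}\,T^{q-\alpha-aH}.\tag{22}$$

The next lemma adapts the moment method of Kahane (1985) for Fourier transforms of Gaussian image measures.

LEMMA 8. *Let $T=nL$, let $\varphi$ be a random function of length $L$, and let $f=\sum_{i<n}\varphi_{[iL,(i+1)L]}$. For every integer $r\ge1$,*

$$\|\hat f(\xi)\|_{2r}^2\le C_r\,\|\hat\varphi(\xi)\|_{2r}^2\;n\big(1+\psi(\xi)/L\big).$$

PROOF. Expand $\mathbb E|\hat f(\xi)|^{2r}$ and order the indices as $i_1\le\dots\le i_{2r}$. Each term is the expectation of $\exp(\mathrm i\,\xi\cdot\sum_k\pm B_{i_kL})$ times a product of $2r$ shifted, possibly conjugated, copies of $\hat\varphi(\xi)$.

Let $u_l=i_{2l}-i_{2l-1}$. If $u_l\ge2$, consider the increment over $[(i_{2l-1}+1)L,\,i_{2l}L]$. Its coefficient in the phase is a sum of an odd number of signs, so it is a nonzero integer. Everything else in the term depends only on increments outside this interval. By Lemma 6(ii) and Hölder's inequality, the term has modulus at most

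$$\|\hat\varphi(\xi)\|_{2r}^{2r}\exp\big(-c|\xi|^2((u_l-1)_+L)^{2H}\big).$$

This also holds when $u_l\le1$. Take the geometric mean of these bounds over $l=1,\dots,r$. The sum over each $u_l\in\{0,\dots,n-1\}$ is then at most $C_r(1+\psi(\xi)/L)$, and each $i_{2l-1}$ takes at most $n$ values. □

Put

$$X=|S(\Delta)\cap S(\Delta')|,\qquad Y=\int_\Delta\int_{\Delta'}p_1(B_t-B_s)\,ds\,dt.$$

For $T=nL$, define

$$f^L=\sum_{i<n}\mathbf 1_{S([iL,(i+1)L])},\qquad g^T(x)=\int_0^Tp_{1/2}(x-B_t)\,dt.$$

Then $X=Q(f^T,f^T)\le Q(f^L,f^L)$ and $Y=Q(g^T,g^T)$. Lemma 8 applies to $f^L$ with $\varphi=\mathbf 1_{S([0,L])}$, and to $g^T$ with $\varphi=g^L$.

LEMMA 9. *We have $\|X\|_2\le C\delta^{-\alpha}T^\nu$ and $\|J_T\|_2\le CT^\nu$. If $\alpha\le8/5$, then also*

$$[g^T]_2\le CT^{1-\alpha/4},\qquad\|Y\|_{7/3}\le C\delta^{-\alpha}T^{2-\alpha},\qquad\|A_T\|_{7/3}\le CT^{2-\alpha}.$$

PROOF. Take $n=\lfloor T\rfloor$, so that $1\le L\le2$. For $\varphi=\mathbf 1_{S([0,L])}$ we have $|\hat\varphi|\le V_L$, and $\int|\hat\varphi|^4\le CV_L^3$ by Plancherel's theorem. Since $\psi\le1$ outside the unit ball, Lemma 8 gives

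$$[f^L]_2^4\le CT^2\Big(1+\int_{|\xi|\le1}\psi^2\,d\xi\Big).$$

If $\alpha<2$, the integral is at most $CT^{2-\alpha}$ by (22). If $\alpha\ge2$, it is at most $CT^{1/2}$, because $\psi^2\le T^{1/2}|\xi|^{-3/(2H)}$. The bound on $X$ follows from (21).

Next, $|\widehat{g^L}(\xi)|\le2e^{-|\xi|^2/4}$. If $\alpha\le8/5$, Lemma 8 with $r=3$ and (22) give $[g^T]_q^2\le CT^{2-\alpha/q}$ for $q=2$ and $q=7/4$. The bound on $Y$ follows from (21) with $q=7/4$.

Finally, divide $[0,T/2]\times[T/2,T]$ into four equal squares, and repeat with the one that touches the diagonal. For each $\tau=T/4,T/8,\dots$ with $\tau\ge2$, this produces three pairs of intervals of length $\tau$ at distance at least $\tau$. One square of bounded size remains. Summing over the pairs,

$$J_T\le\sum X+E,\qquad\sum Y\le A_T\le\sum Y+C,\tag{23}$$

where $\|E\|_2\le C$ by (3). The bounds on $J_T$ and $A_T$ follow. □

LEMMA 10. *If $\alpha>1$, then $\kappa>0$. For all $\alpha\ge1$,*

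$$\big\|V_T/(\kappa_TT)-1\big\|_8\le\omega(T).$$

PROOF. *Step* 1. Let $\alpha>1$. The function $x\mapsto\int_0^T\mathbf 1_K(x-B_t)\,dt$ is supported in the sausage. The Cauchy–Schwarz inequality on $\Omega\times\mathbb R^d$ gives

$$T^2\le C\,\mathbb EV_T\int_0^T\!\!\int_0^T\mathbb P(|B_t-B_s|\le2)\,ds\,dt\le CT\,\mathbb EV_T.$$

Thus $\kappa>0$.

For $T=nL$ with $L\ge1$, let $U=\sum_{i<n}V_L\circ\theta_{iL}\ge V_T$. By (9) and (10), $\mathbb E(U-V_T)\le CTL^{\nu-1}$. Letting $n\to\infty$ gives $0\le\mathbb EV_L/L-\kappa\le CL^{\nu-1}$. Together with (5), this yields

$$\|V_T-\kappa T\|_1\le CTL^{\nu-1}+Cw(n)L.$$

For $n=\lfloor\sqrt T\rfloor$ the right side is $O(T^{1-\gamma})$. Interpolation with (3) proves the lemma for $\alpha>1$.

*Step* 2. Let $\alpha=1$, so that $H\le1/2$. We compute $\mathbb EV_T$ by a first-visit decomposition, in the spirit of Dvoretzky and Erdős (1951).

Put $D_1=S([0,1])$ and $D_i=S([0,i])\setminus S([0,i-1])$ for $i\ge2$. Then $D_i\subset B_i+R_iK$, where $R_i=1+\sup_{i-1\le t\le i}|B_t-B_i|$. The disjoint sets $D_1,\dots,D_j$ cover $B_j+K$, so

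$$N|K|=\sum_{i=1}^N\sum_{u=0}^{N-i}|D_i\cap(B_{i+u}+K)|.$$

Given $\mathcal F_{(-\infty,i]}$, the vector $B_{i+u}-B_i$ is Gaussian with some mean $M_{i,u}$ and covariance $au^{2H}\,\mathrm{Id}$, where $a\ge c_*$ is a constant. Its density has gradient $O(u^{-1-H})$, which is summable in $u\ge1$. Taking expectations, we get

$$N=\sum_{i=1}^N\mathbb E\big[|D_i|(\Gamma_i+O(R_i))\big],\qquad\Gamma_i=\sum_{u=1}^{N-i}\frac1u\,p_a(u^{-H}M_{i,u}).\tag{24}$$

Since $M_{i,u}$ has covariance $(1-a)u^{2H}\,\mathrm{Id}$, we have $\mathbb E\Gamma_i=G(N-i)$, where $G(n)=(2\pi)^{-d/2}\sum_{u=1}^n1/u$.

As a function of the vector $(u^{-H-1/2}M_{i,u})_u$, the variable $\Gamma_i$ has Lipschitz constant at most $C\sqrt{\log N}$. The covariance matrix of this vector is dominated by that of $(u^{-H-1/2}B_u)_u$. In each coordinate, the latter has entries between $0$ and $(uv)^{-1/2}(u/v)^H$ for $u\le v$. By Schur's test with weights $u^{-1/2}$, its operator norm is bounded. Gaussian concentration therefore shows that $W_i=|\bar\Gamma_i|+R_i$ satisfies $\|W_i\|_8\le C\sqrt{\log N}$.

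With $\lambda=(\log N)^{3/4}$, it follows that

$$\mathbb E[|D_i|W_i]\le\lambda\mathbb E|D_i|+\lambda^{-3}\mathbb E[|D_i|W_i^4]\le\lambda\mathbb E|D_i|+C(\log N)^{-1/4}.$$

So (24) becomes

$$\sum_{i=1}^NG(N-i)\,\mathbb E|D_i|=N+o(N)+O(\lambda\,\mathbb EV_N).$$

The left side is at most $G(N)\mathbb EV_N$, and $\lambda=o(G(N))$. Hence $\mathbb EV_N\ge(1+o(1))N/G(N)$.

Now fix $\epsilon\in(0,1)$ and take $N=n+\lceil\epsilon n\rceil$. The left side is at least $G(\lceil\epsilon n\rceil)\mathbb EV_n$, and $\mathbb EV_N\le2\mathbb EV_n$. Hence $\mathbb EV_n\le(1+\epsilon+o(1))n/G(n)$. This proves $\mathbb EV_T\sim\kappa_TT$.

*Step* 3. Still with $\alpha=1$, define $U$ as in Step 1 with $n=\lceil(\log T)^{60}\rceil$. By Step 2, $\mathbb EU\sim\mathbb EV_T\sim\kappa_TT$. Also $\|\bar U\|_2\le CT/\sqrt n$ and $\|\bar U\|_{32}\le CT$, so

$$\|\bar U\|_{16}\le CTn^{-1/30}=o(\kappa_TT).$$

As $0\le V_T\le U$, the ratio $V_T/(\kappa_TT)$ is bounded in $L^{16}$ and tends to $1$ in $L^1$. It therefore tends to $1$ in $L^8$. □

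LEMMA 11. *If $1\le\alpha\le8/5$, then $\|J_T-\kappa_T^2A_T\|_2\le\omega(T)\kappa_T^2T^{2-\alpha}$.*

PROOF. By Lemma 9 we may assume that $T$ is large. Write $\Theta=\kappa_T^2T^{2-\alpha}$. We first prove, for separated intervals, that

$$\|X-\kappa_T^2Y\|_2\le\delta^{-\alpha}\omega(T)\Theta.\tag{25}$$

*Step* 1. Let $L=T/n$, where $n=\lceil T^{4/5}\rceil$ if $\alpha>1$ and $n=\lceil(\log T)^2\rceil$ if $\alpha=1$. By Lemma 10,

$$\eta:=\Big\|\frac{V_L}{\kappa_TL}-1\Big\|_8+\Big\|\frac{V_T}{\kappa_TT}-1\Big\|_8+n^{-H/20}+(LT^{\alpha-2}\log T)^{1/4}\le\omega(T).$$

We may assume $\eta\le1$. We have $0\le f^T\le f^L$, and

$$\big\||f^L|_1\big\|_2\le2\kappa_TT,\qquad\big\||f^L-f^T|_1\big\|_2\le2\eta\kappa_TT.$$

By (20), the variable $X^L=Q(f^L,f^L)\ge X$ satisfies

$$\|X^L-X\|_1\le C\delta^{-\alpha}\eta\,\Theta.\tag{26}$$

*Step* 2. We apply Lemma 8 to $\varphi=\mathbf 1_{S([0,L])}-\kappa_Tg^L$. Note that $\hat\varphi(0)=V_L-\kappa_TL$. Using $|e^{\mathrm i\xi\cdot x}-1|\le2(|\xi||x|)^{1/20}$ and $\|\sup_{0\le t\le L}|B_t|\|_8\le CL^H$, we obtain

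$$\|\hat\varphi(\xi)\|_4\le C\kappa_TL\big(\eta+(|\xi|L^H)^{1/20}\big).$$

Moreover, $|g^L|_1=L$ and

$$\mathbb E|g^L|_2^2=\int_0^L\!\!\int_0^Lp_{1+|t-s|^{2H}}(0)\,ds\,dt\le CL\log T.$$

Plancherel's theorem and the bound $1/\kappa_T\le C\log T$ then give

$$\int\|\hat\varphi(\xi)\|_4^4\,d\xi\le C\,\mathbb EV_L^3+C\kappa_T^4L^3\log T\le C\kappa_T^4L^3\log T.$$

Since $2>\alpha+H/5$, Lemma 8 and (22) yield

$$\begin{aligned}[f^L-\kappa_Tg^T]_2^4&\le Cn^2\int\|\hat\varphi(\xi)\|_4^4\,(1+\psi^2/L^2)\,d\xi\\&\le C\kappa_T^4T^2\big(L\log T+T^{2-\alpha}(\eta^4+n^{-H/5})\big)\le C\eta^4\kappa_T^4T^{4-\alpha}.\end{aligned}$$

By the bilinearity of $Q$, (21) and the bound on $[g^T]_2$,

$$\|X^L-\kappa_T^2Y\|_2\le C\delta^{-\alpha}\eta\,\Theta.\tag{27}$$

*Step* 3. As $X\le X^L$, the positive part of $X-\kappa_T^2Y$ is controlled in $L^2$ by (27). By (26) and (27), the negative part has $L^1$ norm at most $C\delta^{-\alpha}\eta\Theta$. It is also at most $\kappa_T^2Y$, so its $L^{7/3}$ norm is at most $C\delta^{-\alpha}\Theta$. The inequality $\|\cdot\|_2\le\|\cdot\|_1^{1/8}\|\cdot\|_{7/3}^{7/8}$ now proves (25).

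*Step* 4. We pass to adjacent intervals. By (23),

$$(J_T-\kappa_T^2A_T)_+\le\sum|X-\kappa_T^2Y|+E.$$

Apply (25) and Lemma 9 to each pair, with $\delta=1$, and sum using (12). This bounds the $L^2$ norm of the positive part by $\omega(T)\Theta$.

For the negative part, take $\Delta=[0,T/2-\delta T]$ and $\Delta'=[T/2+\delta T,T]$, with $\delta\le1/4$. Then $J_T\ge X$ and $A_T\ge Y$. For $s<T/2<t$,

$$\mathbb Ep_1(B_t-B_s)\le C(T/2-s)^{-\alpha/2}(t-T/2)^{-\alpha/2},$$

so $\mathbb E(A_T-Y)\le C\delta^{1/5}T^{2-\alpha}$. The common length $T'$ of $\Delta$ and $\Delta'$ lies in $[T/4,T/2]$, so $|\kappa_{T'}^2/\kappa_T^2-1|\le\omega(T)$. From (25) and Lemma 9,

$$\|(\kappa_T^2A_T-J_T)_+\|_1\le\big(C\delta^{1/5}+\delta^{-8/5}\omega(T)\big)\Theta.$$

Choose $\delta=\omega(T)^{1/2}$. The variable on the left is at most $\kappa_T^2A_T$, whose $L^{7/3}$ norm is at most $C\Theta$. Interpolating as in Step 3 finishes the proof. □

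REMARK 1. For $d=2$ and $3/4\le H\le4/5$, the constants $c,C,\gamma$ in (5), (7) and this section can be chosen independently of $H$. The spectral constant in Lemma 6 is continuous and positive, and the moments of $\sup_{0\le t\le1}|B_t|$ are uniformly bounded. Since $3/2\le\alpha\le8/5$, the integrals (22) and the geometric series above converge uniformly, and $w(n)\le Cn^{3/5}$. Step 1 of Lemma 10 also bounds $\kappa$ below uniformly.

## REFERENCES

ARCONES, M. A. (1994). Limit theorems for nonlinear functionals of a stationary Gaussian sequence of vectors. *Ann. Probab.* **22** 2242–2274.

BACCARA, M. and ISHAK, J. (2026). Fluctuations of the planar random walk sausage. arXiv:2610.23432.

BREUER, P. and MAJOR, P. (1983). Central limit theorems for non-linear functionals of Gaussian fields. *J. Multivariate Anal.* **13** 425–441.

CYGAN, W., SANDRIĆ, N. and ŠEBEK, S. (2020). Limit theorems for a stable sausage. arXiv:2001.10453.

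DVORETZKY, A. and ERDŐS, P. (1951). Some problems on random walk in space. *Proc. Second Berkeley Symp. Math. Statist. Probab.* 353–367.

HU, Y. and NUALART, D. (2005). Renormalized self-intersection local time for fractional Brownian motion. *Ann. Probab.* **33** 948–983.

JAIN, N. C. and PRUITT, W. E. (1971). The range of transient random walk. *J. Analyse Math.* **24** 369–393.

JARAMILLO, A. and NUALART, D. (2019). Functional limit theorem for the self-intersection local time of the fractional Brownian motion. *Ann. Inst. H. Poincaré Probab. Statist.* **55** 480–527.

KAHANE, J.-P. (1985). *Some Random Series of Functions*, 2nd ed. Cambridge Univ. Press.

LE GALL, J.-F. (1986). Propriétés d'intersection des marches aléatoires. I. *Comm. Math. Phys.* **104** 471–507.

LE GALL, J.-F. (1988). Fluctuation results for the Wiener sausage. *Ann. Probab.* **16** 991–1018.

LE GALL, J.-F. and ROSEN, J. (1991). The range of stable random walks. *Ann. Probab.* **19** 650–705.

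NORROS, I. and SAKSMAN, E. (2009). Local independence of fractional Brownian motion. *Stochastic Process. Appl.* **119** 3155–3172.

PITT, L. D. (1978). Local times for Gaussian vector fields. *Indiana Univ. Math. J.* **27** 309–330.

ROSEN, J. (1992). The asymptotics of stable sausages in the plane. *Ann. Probab.* **20** 29–60.

SPITZER, F. (1964). Electrostatic capacity, heat flow, and Brownian motion. *Z. Wahrsch. Verw. Gebiete* **3** 110–121.

TAQQU, M. S. (1975). Weak convergence to fractional Brownian motion and to the Rosenblatt process. *Z. Wahrsch. Verw. Gebiete* **31** 287–302.
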